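\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{defi}[theorem]{\bf Definition}
\newtheorem{clm}[theorem]{\bf Claim}

\DeclareMathOperator{\ex}{ex}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\FF{{\mathbb F}}
\newcommand\EE{{\mathbb E}}
\newcommand\bx{{\mathbf x}}
\newcommand\bz{{\mathbf z}}
\newcommand\bw{{\mathbf w}}

\title{Hypergraph Tur\'an numbers with logarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge 4$ we exhibit two $k$-uniform hypergraphs whose joint Tur\'an number is $\Theta(n^{k-2}\log n)$. More generally, every function
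$n^a(\log n)^{b_1}(\log\log n)^{b_2}\cdots$ with rational $a>1$ and finitely many rational $b_j\ge 0$ is the order of magnitude of the Tur\'an number of a finite family of hypergraphs.

This extends Frankl's 1986 theorem that all rationals occur as exponents. In the non-polynomial examples of Ruzsa--Szemer\'edi, Frankl--F\"uredi and F\"uredi--Gerbner, the Tur\'an number falls short of a power of $n$ by an unknown factor. Ours exceed a power of $n$, and the factor is determined.
\end{abstract}

\maketitle

\section{Notation, Tur\'an numbers}

A $k$-{\em graph} $G$ is a family of $k$-element sets, called {\em edges}, and $|G|$ is the number of its edges. It is $k$-{\em partite} if its vertices are divided into $k$ parts and each edge has one vertex in each part. The {\em link} of a vertex set $S$ is $\{e\setminus S: S\subseteq e\in G\}$. Two $k$-edges with exactly $k-1$ common vertices form the hypergraph $I_k(k-1)$.

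The {\em Tur\'an number} $\ex(n,\cF)$ of a family $\cF$ of $k$-graphs is the largest size of a $k$-graph on $n$ vertices with no subgraph isomorphic to a member of $\cF$. Forbidden hypergraphs have no isolated vertices. We put $[n]=\{1,\dots,n\}$. Logarithms have base $2$, and $\log^{(j)}$ is the $j$-fold iterated logarithm. The letter $H$ is reserved for Shannon entropy. Implicit constants may depend on the forbidden family.

\section{Rational exponents and non-polynomial orders of magnitude}

Which functions are Tur\'an numbers of finite families, up to a constant factor? For graphs, Erd\H os and Simonovits (see \cite{erdos}) expected the answer to be the rational powers of $n$. Bukh and Conlon \cite{bc} obtained every rational exponent in $[1,2]$ with a finite family of graphs, and recently this was achieved with a single graph, see \cite{rat}. For hypergraphs, Frankl \cite{frankl} had shown that every rational $a\ge1$ is the exponent of a finite family. Fitch \cite{fitch} did this for $a\le k$ with $k$-graphs, and Liu and Dai \cite{ld} for $k-1\le a\le k$ with a single $k$-graph.

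Powers are not the whole answer. Let $T$ be the linear triangle $\{123,345,561\}$. Ruzsa and Szemer\'edi \cite{rsz} proved
\begin{equation}\label{eq:rs}
 n^{2-o(1)}\le \ex(n,\{I_3(2),T\})=o(n^2).
\end{equation}
Erd\H os, Frankl and R\"odl \cite{efr} and Frankl and R\"odl \cite{fr} gave versions of this in higher uniformity. Frankl and F\"uredi \cite{ff} found a single $5$-graph with the same kind of behaviour, and F\"uredi and Gerbner \cite{fg} found one in every uniformity $k\ge5$. In all these examples a removal lemma gives $o(n^a)$ and a Behrend-type construction gives $n^{a-o(1)}$. The order of magnitude is not known in any of them.

Logarithmic factors do occur in neighbouring problems. They are necessary for some ordered matrix patterns \cite{furedi}, and for some infinite families, such as all tight cycles \cite{janzer}. They also appear in lower bounds for which no matching exponent is known, as in \cite{st}. We know of no earlier finite family whose Tur\'an number has been determined up to a constant factor and is not a power of $n$.

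\section{Finite families with logarithmic factors}

Our first example is a pair of hypergraphs, like the one in \eqref{eq:rs}.

\begin{defi}\label{def:F}
The $4$-graph $F_4$ has the edges
\[
 \{v,y_i,a_i,b_i\},\qquad \{v_{ij},u_{ij},a_i,b_i\},\qquad \{v_{ij},y_j,u'_{ij},u''_{ij}\}
 \qquad (i,j\in[4],\ i\ne j),
\]
where different symbols denote different vertices. The $k$-graph $F_k$ is obtained by adding the same set $S$ of $k-4$ new vertices to every edge.
\end{defi}

Thus $F_k$ has $28$ edges and $k+57$ vertices.

\begin{theorem}\label{pair}
For every $k\ge4$ we have $\ex(n,\{I_k(k-1),F_k\})=\Theta(n^{k-2}\log n)$.
\end{theorem}

Our main result is that arbitrary nonnegative rational powers of iterated logarithms occur, together with any rational exponent above $1$.

\begin{theorem}\label{main}
Let $a>1$ and $b_1,\dots,b_s\ge0$ be rational. There are a $k$ and a finite family $\cF$ of $k$-graphs such that
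\[
 \ex(n,\cF)=\Theta\Bigl(n^a\prod_{j=1}^s(\log^{(j)}n)^{b_j}\Bigr).
\]
\end{theorem}

The case $b_1=\dots=b_s=0$ is Frankl's theorem. The list does not end here, because every Tur\'an problem reappears in the logarithmic factor of another one.

\begin{theorem}\label{transfer}
Let $\cF$ be a finite family of $d$-graphs, $d\ge2$, each with at least two edges. There are a $k$ and a finite family $\cF'$ of $k$-graphs such that
\[
 \ex(n,\cF')=\Theta\bigl(n^{2d}\ex(\lfloor\log n\rfloor,\cF)\bigr).
\]
\end{theorem}

For example, \eqref{eq:rs} yields a family for which $\ex(n,\cF')/n^6$ is $(\log n)^{2-o(1)}$ and $o(\log^2n)$. So the logarithmic factor need not have an exponent either.

The proofs are elementary. They rest on the following four facts.
\begin{itemize}
\item[(a)] An $\{I_k(k-1),F_k\}$-free $k$-graph has $O(n^{k-2}\log n)$ edges.
\item[(b)] There is such a $k$-graph consisting of $\Theta(\log n)$ levels, each of size $\Theta(n^{k-2})$.
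\item[(c)] The bound in (a) has an entropy version, which can be iterated by labelling the levels with the edges of a smaller example.
\item[(d)] A problem about tuples with labelled coordinates can be turned into an ordinary Tur\'an problem.
\end{itemize}
Our method needs at least two forbidden hypergraphs and uniformity at least $4$. The uniformity in Theorems \ref{main} and \ref{transfer} is large.

\medskip
\noindent{\em Problem.}\enskip {\em Can a single hypergraph, or a finite family of graphs, have Tur\'an number $\Theta(n^a\log n)$? Can a finite family of hypergraphs have Tur\'an number $\Theta(n^a/\log n)$?}
\medskip

Section \ref{sec:principal} explains why the classical examples lie below a power of $n$. Section \ref{sec:tools} collects the tools, including (d). We prove (a) in Section \ref{sec:upper}, (b) in Section \ref{sec:constr}, and (c) in Section \ref{sec:iter}. Theorems \ref{main} and \ref{transfer} are deduced in Sections \ref{sec:main} and \ref{sec:transfer}.

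\section{Principal families and products}\label{sec:principal}

Neither member of $\{I_4(3),F_4\}$ controls the Tur\'an number of the pair. Partial Steiner systems give $\ex(n,I_4(3))=\Theta(n^3)$. Since $F_4$ has two disjoint edges, the family of all $4$-sets through a point gives $\ex(n,F_4)\ge\binom{n-1}{3}$. Forbidding both leaves only $\Theta(n^2\log n)$ edges.

The $3$-partite $\{I_3(2),T\}$-free hypergraphs are closed under coordinatewise products. In any class with this property, the maximum size $m(n)$ with parts of size $n$ satisfies $m(n^t)\ge m(n)^t$. Hence $m(n)=n^{a+o(1)}$ implies $m(n)\le n^a$. This is the tensor power trick, and it shows that such a class can only fall short of its exponent. A subtler form of the trick was used in \cite{grid} to remove a polylogarithmic factor from the Tur\'an number of the grid. Theorem \ref{pair} shows that no such principle holds for all finite families: the logarithm lost in Section \ref{sec:upper} by splitting into dyadic classes is really there.

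\section{Lemmas and tools}\label{sec:tools}

Erd\H os and Kleitman observed that a random partition gives every $k$-graph a $k$-partite subgraph with at least a $k!/k^k$ fraction of its edges. Also, $\ex(n,\cF)/\binom nk$ is nonincreasing, so multiplying $n$ by a constant does not change the order of magnitude of $\ex(n,\cF)$.

A {\em relation} of arity $r$ is a finite set $E$ of $r$-tuples. We write $E_i$ for the set of values of the $i$th coordinate. Two relations are isomorphic if they differ by renaming the values in each coordinate. A class $\cC$ of relations of arity $r$ is {\em local} if it is closed under isomorphism and there is a $t$ such that $E\in\cC$ if and only if all subsets of $E$ with at most $t$ tuples belong to $\cC$. In particular, a local class is closed under taking subsets. Any finite conjunction of conditions of the following kinds defines a local class:
\begin{itemize}
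\item certain coordinates determine certain others;
\item the projection to certain coordinates belongs to a given local class;
\item the same holds for each subrelation obtained by fixing some other coordinates.
\end{itemize}
Let $m_\cC(n)$ be the largest size of an $E\in\cC$ with all $|E_i|\le n$. Keeping a random subset of the values shows that $m_\cC(Cn)=O(m_\cC(n))$ for every constant $C$.

The next lemma encodes labels by intersection sizes, in the spirit of \cite{frankl}.

\begin{lemma}\label{local}
For every local class $\cC$ of arity $r$ that contains a nonempty relation, there is a finite family $\cF$ of $(2^r-1)$-graphs with $\ex(n,\cF)=\Theta(m_\cC(n))$.
\end{lemma}

\begin{proof}
Let $k=2^r-1$. Given a relation $E$, replace each value in $E_i$ by its own {\em block} of $2^{i-1}$ vertices, and each tuple by the union of its blocks. Call the resulting $k$-graph $G(E)$. The size of the intersection of two edges, written in binary, tells in which coordinates the two tuples agree. Hence $G(E)\cong G(E')$ implies $E\cong E'$.

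We may assume that $t\ge2^k$ in the definition of locality. Let $\cF$ consist of all $k$-graphs with at most $t$ edges that are not isomorphic to $G(E)$ for any $E\in\cC$. If $E\in\cC$, then $G(E)$ is $\cF$-free. So $\ex(kn,\cF)\ge m_\cC(n)$.

Conversely, let $G$ be $\cF$-free on $n$ vertices and let $e\in G$. For each set of the form $e\cap f$ with $f\in G$, choose one such $f$. These at most $2^k$ edges include $e$ and form a copy of some $G(E')$. So $e$ has a partition into sets $B_i(e)$ of size $2^{i-1}$ such that every $e\cap f$ is a union of some of them.

Colour the vertices randomly with $r$ colours, and keep $e$ if $B_i(e)$ has colour $i$ for every $i$. Some colouring keeps at least $r^{-k}|G|$ edges. For two kept edges $e$ and $f$, the sets $B_i(e)$ and $B_i(f)$ are equal or disjoint. So the kept edges form some $G(E)$ with all $|E_i|\le n$. As $G$ is $\cF$-free, every subset of $E$ with at most $t$ tuples is isomorphic to a member of $\cC$. Thus $E\in\cC$, and $|G|\le r^k m_\cC(n)$.
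\end{proof}

It is convenient to use $\ell_1(x)=\log(2+x)$ and $\ell_{j+1}(x)=\ell_j(\ell_1(x))$, so that $\ell_j(n)=\Theta(\log^{(j)}n)$. These functions are increasing, concave and at least $1$ on $[0,\infty)$. Together with $2+x^c\le(2+x)^c$, this gives
\begin{equation}\label{eq:ell}
 \ell_j(cx)\le c\,\ell_j(x)\quad\text{and}\quad \ell_j(x^c)\le c\,\ell_j(x)\qquad\text{for all } c\ge1 .
\end{equation}

About entropy we use the chain rule, the fact that conditioning does not increase entropy, and the bound by the logarithm of the support size. We also use that a random positive integer with mean at most $2$ has entropy at most $2$.

\section{Proof of Theorem \ref{pair}, the upper bound}\label{sec:upper}

In an $\{I_k(k-1),F_k\}$-free $k$-graph the link of every $(k-4)$-set is $\{I_4(3),F_4\}$-free. So it suffices to treat $k=4$.

Let $G$ be $\{I_4(3),F_4\}$-free, with $n$ vertices and $m$ edges. We may assume that $G$ is $4$-partite. We write its edges as $vyab$, listing the vertices in the order of the parts. Let $d(\cdot)$ denote the number of edges containing a pair. These edges are disjoint outside the pair, so $d(\cdot)\le n$.

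After exchanging the first two parts with the last two if necessary, at least $m/2$ edges satisfy $d(vy)\le d(ab)$. Put $t=62$, and let $G'$ consist of the edges with
\[
 t\le d(vy)\le d(ab).
\]
Then $|G'|\ge m/2-tn^2$. We may assume $m\ge4tn^2$, so $|G'|\ge m/4$. Split $G'$ into at most $L=1+\log n$ classes $G_i$ according to $2^i\le d(ab)<2^{i+1}$.

A vertex $v$ of the first part is an {\em apex} of the triple $(a,b;y)$ if $vab$ and $vy$ are both contained in edges of $G'$. Consider the ordered pairs of edges $e=vyab$ and $f=vy'a'b'$ that are in the same class and have the same first vertex. Call such a pair {\em bad} if $e$ and $f$ have a second common vertex (this includes $e=f$), or if $(a,b;y')$ has fewer than $t$ apexes.

\begin{clm}
There are at most $(2t+3)mn$ bad pairs.
\end{clm}

\begin{proof}
At most $3mn$ pairs have a second common vertex. Now fix a triple $(a,b;y')$ with fewer than $t$ apexes. There are fewer than $t$ choices for $v$, and $vab$ determines $e$. If a suitable $f$ exists, then $d(vy')\le d(a'b')<2d(ab)$, so there are at most $2d(ab)$ choices for $f$. Summing over $ab$ and $y'$ gives at most $2tmn$ pairs.
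\end{proof}

\begin{clm}
Among any four edges of one class with the same first vertex, some ordered pair is bad.
\end{clm}

\begin{proof}
Otherwise we have edges $vy_ia_ib_i$, $i\in[4]$, that meet only in $v$, and each $(a_i,b_i;y_j)$ with $i\ne j$ has at least $62$ apexes. We build $F_4$, which has $61$ vertices, by treating the pairs $(i,j)$ one at a time.

Each apex of $(a_i,b_i;y_j)$ lies in an edge with $a_ib_i$, and these edges are disjoint outside $a_ib_i$. So one of them, say $v_{ij}u_{ij}a_ib_i$, has two vertices not used so far. The pair $v_{ij}y_j$ lies in an edge of $G'$, so it lies in at least $62$ edges of $G$. One of these also has two unused vertices, which we take as $u'_{ij}$ and $u''_{ij}$. This produces a copy of $F_4$, a contradiction.
\end{proof}

Let $G_i(v)$ be the set of edges of $G_i$ containing $v$. Choosing four of them independently at random, we see that at least $|G_i(v)|^2/12$ of their ordered pairs are bad. By the Cauchy--Schwarz inequality,
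\[
 \frac{(m/4)^2}{12nL}\le\frac1{12}\sum_{i,v}|G_i(v)|^2\le(2t+3)mn .
\]
Hence $m=O(n^2\log n)$. \qed

\section{Proof of Theorem \ref{pair}, the construction}\label{sec:constr}

We superimpose $\Theta(\log n)$ hypergraphs with different degrees on one vertex set. Superimposing scales is a familiar source of logarithms, see for example \cite{prs}. The work lies in controlling the interaction of different scales.

Fix a prime $q>k$ and regard $[k]$ as a subset of $\FF_q$. A {\em letter} is a polynomial $x(s,t)=\alpha+\beta(s+t)+\gamma st$ over $\FF_q$, so there are $q^3$ letters. A {\em word} is a sequence $\bx=(x_1,\dots,x_k)$ of letters. Put
\[
 \Phi_\bx(s,t)=\sum_{i=1}^k(i-s)(i-t)\,x_i(s,t).
\]
We use two properties.
\begin{itemize}
\item[(P1)] For $c,d\in[k]$, the value $\Phi_\bx(c,d)$ does not depend on $x_c$ and $x_d$.
\item[(P2)] For distinct $c,d,e\in[k]$, the values $x(c,d)$, $x(c,e)$, $x(d,e)$ can be prescribed arbitrarily, and they determine the letter $x$.
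\end{itemize}
The first is clear. The determinant of the linear system in the second is $\pm(c-d)(c-e)(d-e)$.

The linear map $\bx\mapsto\Phi_\bx$ takes values in the $6$-dimensional space of symmetric polynomials of degree at most $2$ in each variable. It is onto. Indeed, given a pair $\{c,d\}\subset[4]$, take $h\in[4]\setminus\{c,d\}$. By (P2) there is a word whose only nonzero letter is $x_h$ and for which $\Phi_\bx$ vanishes at all pairs from $[4]$ except $\{c,d\}$. The six polynomials so obtained are linearly independent.

Therefore each of the three sets
\[
 C_0=\{\bx:\Phi_\bx=0\},\qquad C_1=\{\bx:\Phi_\bx=1\},\qquad
 M=\Bigl\{\bx:\sum_i x_i=\sum_i ix_i=0\Bigr\}
\]
has $q^{3k-6}$ words. A word of $M$ is determined by any $k-2$ of its letters. By (P2), a word of $C_0$ or of $C_1$ is determined by any $k-1$ of its letters. Fix a word $\bw\in C_1$.

The $k$-partite $k$-graph $G_k(L)$ has parts of size $q^{6L}$. The vertices of each part are the strings of $2L$ letters. Taking one vertex from each part and reading the strings position by position, we get words $\bx^1,\dots,\bx^L,\bz^1,\dots,\bz^L$. For $\sigma\in[L]$, these vertices form an {\em edge of level $\sigma$} if the words are as follows.
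\[
\begin{array}{c|ccc}
 & j<\sigma & j=\sigma & j>\sigma\\ \hline
 \bx^j & \text{in } C_0 & \bw & \text{in } M\\
 \bz^j & \text{in } C_1 & \bw & \text{in } C_0
\end{array}
\]
Any $k-2$ vertices of an edge determine its level. Indeed, if they miss the parts $c$ and $d$, then $\sigma$ is the least $j$ with $\Phi_{\bx^j}(c,d)\ne0$, and (P1) applies. It follows that the levels are disjoint and that $G_k(L)$ is $I_k(k-1)$-free. Each level has
\begin{equation}\label{eq:level}
 q^{(3k-6)(2L-2)}=q^{12-6k}\,(q^{6L})^{k-2}
\end{equation}
edges. With the largest $L$ for which $kq^{6L}\le n$, we get $\Omega(n^{k-2}\log n)$ edges in total.

Let $S\cup\{a,b,y\}$ consist of $k-1$ vertices from distinct parts. A vertex $v$ of the remaining part is an {\em apex} of this set if there are edges $e\supset S\cup\{v,a,b\}$ and $f\supset S\cup\{v,y\}$. The level $\sigma$ of $e$ depends only on $S\cup\{a,b\}$. The level of $f$ may depend on $v$, and we denote it by $\tau(v)$.

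\begin{lemma}\label{apex}
If some apex $v$ has $\tau(v)\ge\sigma$, then it is the only apex.
\end{lemma}

\begin{proof}
Let $\bar a,\bar b,\bar y$ be the indices of the parts containing $a,b,y$. By (P1), at each position the values $\Phi(\bar a,\bar y)$ and $\Phi(\bar b,\bar y)$ for $e$ involve only $S,v,a,b$. The value $\Phi(\bar a,\bar b)$ for $f$ involves only $S,v,y$. By (P2), these three values determine the letter of $v$ at that position.

Because of $e$, all apexes have the same letter at the position of $\bz^\sigma$, namely the appropriate letter of $\bw$. So the value $\Phi_{\bz^\sigma}(\bar a,\bar b)$ for $f$ is the same for all apexes. This value is $1$ if $\tau(v)\ge\sigma$ and $0$ otherwise. Hence every apex has $\tau(v)\ge\sigma$.

Now consider the first $L$ letters of an apex $v$. At positions $j\ge\sigma$ they are determined by $S\cup\{a,b\}$, since there the word of $e$ is $\bw$ or belongs to $M$. At positions $j<\sigma$ the words of both $e$ and $f$ belong to $C_0$, so the three values above are $0$ and the letter is determined again. Thus all apexes have the same first $L$ letters. These letters, with $S$ and $y$, determine $\tau(v)$.

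Finally, the two levels determine the three values at each of the last $L$ positions. So the last $L$ letters of $v$ are determined too.
\end{proof}

Suppose that $G_k(L)$ contains $F_k$, labelled as in Definition \ref{def:F}. The set $S\cup\{v\}$ leaves three parts free, so two of $y_1,\dots,y_4$ lie in the same part. Call them $y_i$ and $y_j$, where the level of $S\cup\{v,y_i,a_i,b_i\}$ is at most that of $S\cup\{v,y_j,a_j,b_j\}$. The vertices of $S\cup\{a_i,b_i,y_j\}$ lie in distinct parts, and by Lemma \ref{apex} their only apex is $v$. But $v_{ij}$ shares an edge with each of them, so it lies in the part of $v$ and is a second apex. This contradiction completes the proof of Theorem \ref{pair}. \qed

\section{Entropy and iterated logarithms}\label{sec:iter}

Let $E$ be a relation of arity $4$. Its {\em mirror image} is obtained by replacing each tuple $(v,y,a,b)$ with $(a,b,v,y)$. As before, $v$ is an {\em apex} of $(a,b;y)$ if $E$ contains tuples of the forms $(v,*,a,b)$ and $(v,y,*,*)$. We define two local classes. In both, any three coordinates determine the fourth, and the stated condition is imposed on $E$ and on its mirror image.
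\begin{itemize}
\item[$\cB_0$:] Every triple has at most one apex.
\item[$\cB$:] For any $(v,y,a,b),(v,y',a',b')\in E$, possibly equal, at least one of the triples $(a,b;y')$ and $(a',b';y)$ has no apex other than $v$.
\end{itemize}
By Lemma \ref{apex}, $G_4(L)$ belongs to $\cB$, and each of its levels belongs to $\cB_0$.

\begin{lemma}\label{entropy}
Let $X=(X_1,\dots,X_4)$ be a random tuple of $E$, with any distribution.
\begin{itemize}
\item[(i)] If $E\in\cB_0$, then $H(X)\le\frac12\sum_iH(X_i)$.
\item[(ii)] If $E\in\cB$, then $H(X)\le\frac12\sum_iH(X_i)+\log\ell_1(|E|)+8$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X'$ be a copy of $X$ with $X_1'=X_1$, conditionally independent of $X$ given $X_1$. The triple $(X_3,X_4;X_2')$ determines its apex $X_1$, and hence $X$. So
\[
 H(X)+H(X_2\mid X_1)=H(X,X_2')\le H(X_3,X_4)+H(X_2).
\]
That is, $H(X)+H(X_1,X_2)-H(X_3,X_4)\le H(X_1)+H(X_2)$. Add the same inequality for the mirror image.

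(ii) This is a weighted form of the argument in Section \ref{sec:upper}. We pass from entropy to weights in the usual way for Brascamp--Lieb inequalities \cite{cce}. We may assume that $E$ is the support of $X$. Put $m=|E|$ and let $p$ be the distribution of $X$. Let $\mu$ denote the marginal distribution in each coordinate, and give the tuple $e=(v,y,a,b)$ the weight
\[
 W(e)=\sqrt{\mu(v)\mu(y)\mu(a)\mu(b)}\le 1 .
\]
Let $\Lambda$ be the total weight. By Jensen's inequality,
\[
 H(X)-\tfrac12\sum_iH(X_i)=\EE\log\frac{W(X)}{p(X)}\le\log\Lambda .
\]
It suffices to prove $\Lambda\le64L$, where $L=2\log m+1\le3\ell_1(m)$. So assume $\Lambda\ge2$.

Write $W(vy)$ and $W(ab)$ for the total weight of the tuples containing the given pair, and put
\[
 Q(e)=\frac{W(vy)}{\mu(v)\mu(y)},\qquad R(e)=\frac{W(ab)}{W(e)} .
\]
If $Q'$ and $R'$ are the same quantities in the mirror image, then $QQ'=RR'$. So every tuple has $Q\le R$ or $Q'\le R'$. The tuples with $W(e)<1/m$ have total weight at most $1$. Passing to the mirror image if necessary, we may thus assume that the tuples with $W(e)\ge1/m$ and $Q(e)\le R(e)$ have total weight at least $(\Lambda-1)/2\ge\Lambda/4$. They satisfy $1\le R(e)\le m^2$. Split them into at most $L$ classes according to $\lfloor\log R(e)\rfloor$.

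Let $\Sigma$ be the sum of $W(e)W(f)/\mu(v)$ over the ordered pairs $e=(v,y,a,b)$, $f=(v,y',a',b')$ in the same class. Let $W_i(v)$ be the weight of the tuples in class $i$ with first coordinate $v$. By the Cauchy--Schwarz inequality,
\[
 \Sigma=\sum_{i,v}\frac{W_i(v)^2}{\mu(v)}\ge\frac{(\Lambda/4)^2}{L}.
\]
The sum is symmetric in $e$ and $f$, and $E\in\cB$. So at least half of $\Sigma$ comes from pairs for which $(a,b;y')$ has exactly one apex. Fix such a triple. It determines $v$ and $e$. If a suitable $f$ exists, then the total weight of all suitable $f$ is at most
\[
 W(vy')=Q(f)\mu(v)\mu(y')\le2R(e)\mu(v)\mu(y').
\]
So the triple contributes at most $2W(ab)\mu(y')$. Summing over all triples gives $\Sigma/2\le2\Lambda$. Hence $\Lambda\le64L$.
\end{proof}

\begin{defi}\label{def:real}
A local class $\cC$ of arity $r$ {\em realizes} $\ell_j$ with rational weights $\theta_1,\dots,\theta_r\ge0$ if there is a constant $C$ with the following two properties.
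\begin{itemize}
\item[(U)] Every random tuple $Z$ of every $E\in\cC$ satisfies
\[ H(Z)\le\sum_i\theta_iH(Z_i)+\log\ell_j(|E|)+C. \]
\item[(L)] For every large $N$ there is an $E\in\cC$ with $1\le|E|\le N$ and
\[ \log|E|\ge\sum_i\theta_i\log|E_i|+\log\ell_j(N)-C. \]
\end{itemize}
\end{defi}

In (U) the size of $E$ can be replaced by the entropy: if $h=H(Z)$, then
\begin{equation}\label{eq:U}
 H(Z)\le\sum_i\theta_iH(Z_i)+\log\ell_j(2^h)+C+4 .
\end{equation}
To see this, let $p$ be the distribution of $Z$ and put $J=1+\lfloor\log(1/p(Z))/(h+1)\rfloor$. Then $\EE J\le2$, so $H(J)\le2$. Given $J$, the tuple $Z$ takes at most $2^{J(h+1)}$ values, and $\ell_j(2^{J(h+1)})\le2J\,\ell_j(2^h)$ by \eqref{eq:ell}. Apply (U) to each conditional distribution on its support, and average. Since $H(Z)=H(J)+H(Z\mid J)$ and $\EE\log(2J)\le2$, we get \eqref{eq:U}.

Consider a relation with tuples $(x,z)$, where $x$ is a quadruple and $z$ is a tuple. We call it {\em labelled by $z$} if $x$ determines $z$, the projection to $x$ belongs to $\cB$, and the quadruples with any fixed $z$ form a member of $\cB_0$. This is a local condition. For an example, take some levels of $G_4(L)$ and give them distinct labels.

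\begin{lemma}\label{real}
For every $j\ge1$, some local class realizes $\ell_j$.
\end{lemma}

\begin{proof}
Given a large $N$, let $L=\Theta(\log N)$ be the largest integer with $|G_4(L)|\le N$. The class $\cB$, with four weights $1/2$, realizes $\ell_1$. Indeed, (U) is Lemma \ref{entropy}(ii), and $G_4(L)$ satisfies (L) by \eqref{eq:level}.

Suppose that $\cC$ realizes $\ell_j$ with weights $\theta_i$. Let $\cC^*$ consist of the relations with tuples $(x,z)$ that are labelled by $z$ and whose projection to $z$ belongs to $\cC$. Give the coordinates of $x$ weight $1/2$, and keep the weights of $z$. We show that $\cC^*$ realizes $\ell_{j+1}$.

For (L), take $E'\in\cC$ satisfying (L) with $L$ in place of $N$. Use its tuples as the labels of $|E'|$ distinct levels of $G_4(L)$. By \eqref{eq:level} the resulting relation has $|E'|\,q^{-12}(q^{6L})^2\le N$ tuples, and each coordinate of $x$ takes at most $q^{6L}$ values. As $\ell_j(L)=\Theta(\ell_{j+1}(N))$, property (L) follows.

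For (U), let $(X,Z)$ be a random tuple of $E\in\cC^*$. Put
\[
 B=\tfrac12\sum_iH(X_i),\qquad h=H(Z),\qquad u=\log\ell_1(|E|),\qquad \Delta=\max\{0,h-u\}.
\]
Lemma \ref{entropy}(i), applied for each value of $Z$, gives $H(X\mid Z)\le B$. Lemma \ref{entropy}(ii) gives $H(X\mid Z)=H(X)-h\le B+u-h+8$. So $H(X\mid Z)\le B-\Delta+8$. Adding \eqref{eq:U}, we obtain
\[
 H(X,Z)\le B+\sum_i\theta_iH(Z_i)+\log\ell_j(2^h)-\Delta+O(1).
\]
Finally, \eqref{eq:ell} gives $\ell_j(2^h)\le2^\Delta\ell_j(2^u)=2^\Delta\ell_{j+1}(|E|)$, which proves (U).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

By Lemma \ref{local} it suffices to find a local class $\cC$ for which $m_\cC(n)$ has the required order. We combine several classes from Lemma \ref{real} with free coordinates. The upper bound follows the usual proof of Shearer's inequality \cite{cgfs}.

Split each $b_j$ into sufficiently small positive rational summands. In this way we get classes $\cC_1,\dots,\cC_m$ and rationals $\beta_1,\dots,\beta_m\in(0,1]$, where $\cC_c$ realizes $\ell_{j(c)}$ with weights $\theta_{c,i}$, and
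\[
 \sum_{c:\,j(c)=j}\beta_c=b_j\quad\text{for all }j,\qquad
 \beta_c\sum_i\theta_{c,i}\le a-1\quad\text{for all }c.
\]
Choose a positive integer $d$ such that $K=ad$ and all the numbers $d\beta_c$ and $d\beta_c\theta_{c,i}$ are integers. Note that $K>d$.

A tuple of $\cC$ will consist of a tuple $Y^c$ of the arity of $\cC_c$ for each $c\in[m]$, a coordinate $u_T$ for each $d$-subset $T$ of $[K]$, and coordinates $w_1,\dots,w_K$. We distribute the $Y^c$ and the $u_T$ among $K$ {\em boxes}. For each $c$, put the whole of $Y^c$ into $d(1-\beta_c)$ boxes, and put its $i$th coordinate into $d\beta_c\theta_{c,i}$ boxes for every $i$. For a given $c$ all these boxes are chosen to be different, which is possible since they number at most $d+d(a-1)=K$. Put $u_T$ into the $d$ boxes indexed by $T$.

The class $\cC$ is defined by two local conditions. For each $c$, the projection to $Y^c$ belongs to $\cC_c$. For each $g\in[K]$, two tuples have the same $w_g$ if and only if they have the same content in box $g$.

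\medskip\noindent{\em The upper bound.}\enskip
Let $E\in\cC$ have at most $n$ values in each coordinate, and take a uniformly random tuple of $E$. Call the $Y^c$ and the $u_T$ {\em pieces}, and put them in some order. Together they determine the tuple. For a piece $Y$, let $P_Y$ be the list of the earlier pieces, and let $Y_{(g)}$ be the part of $Y$ in box $g$, which may be empty.

Let $Y=Y^c$. Write $H(Y\mid P_Y)$ as the sum of its $(1-\beta_c)$-fold and its $\beta_c$-fold, and bound the latter by applying (U) for each value of $P_Y$. This gives
\[
 H(Y\mid P_Y)\le\frac1d\sum_{g=1}^KH(Y_{(g)}\mid P_Y)+\beta_c\log\ell_{j(c)}(|E|)+O(1).
\]
For $Y=u_T$ the same holds with equality and without the last two terms. The list $P_Y$ determines the parts of the earlier pieces in box $g$, so the chain rule gives
\[
 \sum_YH(Y_{(g)}\mid P_Y)\le H(w_g)\le\log n .
\]
Summing over all pieces, we obtain
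\[
 \log|E|\le a\log n+\sum_jb_j\log\ell_j(|E|)+O(1).
\]
Since $|E|\le n^{O(1)}$, we have $\ell_j(|E|)=O(\ell_j(n))$ by \eqref{eq:ell}. This is the required bound.

\medskip\noindent{\em The lower bound.}\enskip
Consider the linear map that sends a real vector $(t_T)$, indexed by the $d$-subsets of $[K]$, to the vector $\bigl(\sum_{T\ni g}t_T\bigr)_{g\in[K]}$. It is onto because $1\le d<K$, and it sends a strictly positive vector to $(1,\dots,1)$. So there is a $\delta\in(0,1)$ such that every vector in $[1-\delta,1]^K$ is the image of a nonnegative vector.

Let $N=\lfloor n^{\delta/(m+1)}\rfloor$, and take $E^c\in\cC_c$ as in (L). Let $s_g$ be the product over $c$ of the number of values that $Y^c_{(g)}$ takes on $E^c$. Then $1\le s_g\le N^m\le n^\delta$. Hence there are $t_T\ge0$ with
\[
 \sum_{T\ni g}t_T=\log n-\log s_g\qquad\text{for all }g\in[K].
\]
Let $Y^c$ range over $E^c$ and $u_T$ over a set of $\lfloor2^{t_T}\rfloor$ values, all independently. Let $w_g$ be the content of box $g$. This defines an $E\in\cC$ with at most $n$ values in each coordinate. Adding the $K$ equations and dividing by $d$, we get
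\[
 \sum_Tt_T=a\log n-\sum_c\Bigl((1-\beta_c)\log|E^c|+\beta_c\sum_i\theta_{c,i}\log|E^c_i|\Bigr).
\]
Therefore
\begin{align*}
 \log|E|&\ge\sum_c\log|E^c|+\sum_Tt_T-O(1)\\
 &=a\log n+\sum_c\beta_c\Bigl(\log|E^c|-\sum_i\theta_{c,i}\log|E^c_i|\Bigr)-O(1)\\
 &\ge a\log n+\sum_jb_j\log\ell_j(N)-O(1).
\end{align*}
As $\ell_j(N)=\Theta(\ell_j(n))$, the proof is complete. \qed

\section{Proof of Theorem \ref{transfer}}\label{sec:transfer}

Let $\cC$ consist of the relations with tuples $(x^1,\dots,x^d,z_1,\dots,z_d)$, where each $x^j$ is a quadruple, that satisfy two conditions. For each $j$, the projection to $(x^j,z_j)$ is labelled by $z_j$. The projection $D$ to $(z_1,\dots,z_d)$, viewed as a $d$-partite $d$-graph, is $\cF$-free. This class is local. By Lemma \ref{local} it suffices to estimate $m_\cC(n)$.

Let $L=\Theta(\log n)$ be the largest integer with $q^{6L}\le n$. Take a $d$-partite $\cF$-free $d$-graph on $[L]$ with $\Omega(\ex(L,\cF))$ edges. For each edge $(z_1,\dots,z_d)$, let every $x^j$ range over level $z_j$ of $G_4(L)$. By \eqref{eq:level}, this gives $m_\cC(n)=\Omega(n^{2d}\ex(L,\cF))$.

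Conversely, let $E\in\cC$ have at most $n$ values in each coordinate. Let $n^2\omega_j(z)$ be the number of quadruples $x^j$ with label $z$. Applying Lemma \ref{entropy} to uniform distributions, we find an integer $K=\Theta(\log n)$ such that
\[
 0\le\omega_j(z)\le1,\qquad\sum_z\omega_j(z)\le K .
\]
Moreover,
\[
 |E|\le n^{2d}\sum_{(z_1,\dots,z_d)\in D}\ \prod_{j=1}^d\omega_j(z_j).
\]
The sum is linear in each vector $\omega_j$, and the constraints on $\omega_j$ define a polytope whose vertices are $0$--$1$ vectors. So the sum is largest when each $\omega_j$ is the indicator of a set of at most $K$ labels. It then counts the edges of an $\cF$-free hypergraph on at most $dK$ vertices. Thus $|E|\le n^{2d}\ex(dK,\cF)$. Both $\ex(L,\cF)$ and $\ex(dK,\cF)$ are $\Theta(\ex(\lfloor\log n\rfloor,\cF))$, and the theorem follows. \qed

\end{document}
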